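\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\F}{\mathbb F}
\newcommand{\vp}{\varepsilon}
\newcommand{\row}{\mathrm{row}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\PC}{(\mathscr P_C)}

\begin{document}

\title{A Polynomial Threshold for the Weak Expectation Property (WEP)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a $C^*$-algebra $A$ has the WEP as soon as, for some $\alpha<1/4$ and infinitely many $n$, all maps $T:\ell_\infty^n\to A$ satisfy $\|T\|_{dec}\le n^\alpha\|T\|_{cb}$. The characterization of Haagerup and Pisier requires equality for all $n$. For the tensors $\sum_1^n x_j\otimes\bar x_j$ we find the exact threshold, which is $1/2$. Using the announced solution of the generator problem, we also show that equality for $n=3$ implies the WEP. In contrast, no single $n$ suffices if an error $1+\vp$ is allowed.
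\end{abstract}

Let $(U_j)_{j\ge1}$ be the free unitary generators of $\mathscr C=C^*(\F_\infty)$. Put $U_0=1$ and $E_n={\rm span}[U_0,\dots,U_{n-1}]$. By Kirchberg's work \cite{K1}, Lance's WEP for a $C^*$-algebra $A$ amounts to the identity $\mathscr C\otimes_{\min}A=\mathscr C\otimes_{\max}A$. Confirming an announcement of Haagerup, Pisier \cite{P19} proved that it is enough for the two norms to agree on $E_n\otimes A$ for every $n$. Equivalently, $A$ has the WEP if and only if $\|T\|_{dec}=\|T\|_{cb}$ for all $n$ and all $T:\ell_\infty^n\to A$.

Our main result replaces this equality by an inequality in which one may lose a fixed power of $n$.

\begin{thm}\label{main}
For a $C^*$-algebra $A$ the following are equivalent:
\begin{itemize}
\item[{\rm (i)}] $A$ has the WEP.
\item[{\rm (ii)}] There is $\alpha<1/4$ such that, for infinitely many $n$,
$$\forall\, T:\ell_\infty^n\to A\qquad \|T\|_{dec}\le n^\alpha\|T\|_{cb},$$
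or equivalently $\|t\|_{\max}\le n^\alpha\|t\|_{\min}$ for all $t\in E_n\otimes A$.
\item[{\rm (iii)}] There is $\alpha<1/2$ such that, for infinitely many $n$,
$$\forall\, x_1,\dots,x_n\in A\qquad \Big\|\sum x_j\otimes\bar x_j\Big\|_{\max}\le n^\alpha\Big\|\sum x_j\otimes\bar x_j\Big\|_{\min}.$$
\end{itemize}
\end{thm}

\begin{rem}
With $\alpha=1/2$, both inequalities hold in every $C^*$-algebra (Lemma \ref{basic}). So the threshold in (iii) is optimal: the best constant there is either $1$ for all $n$, or $n^{1/2-o(1)}$. The optimal threshold in (ii) lies in $[1/4,1/2]$, and we have not determined it.
\end{rem}

For von Neumann algebras, Haagerup \cite{Ha} showed that a bound $\|T\|_{dec}\le c\|T\|_{cb}$, with $c$ independent of $n$, forces injectivity. He also proved that (iii) with $\alpha=0$ and all $n$ characterizes the WEP (see \cite[chap.~23]{P20}). By taking products, one deduces that the best constant in (iii) grows polynomially when the WEP fails, but with an exponent that depends on $A$. As far as we know, a universal exponent in (ii) or (iii) is new even for von Neumann algebras. A criterion for injectivity based on the growth of different constants appears in \cite[Th.~11.2]{PR}.

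One can also try to use a single value of $n$. Junge and Le Merdy \cite{JLM} showed that equality for $n=3$ suffices if it holds for all the algebras $M_k(A)$. Okayasu \cite{Ok} recently removed the matrix levels when $A$ is a von Neumann algebra, which answers a question from \cite{Ha}. The next statement removes them for all $C^*$-algebras. It is a short consequence of Pisier's method and of the solution of the generator problem announced in \cite{OAI}. Nothing else in this paper depends on \cite{OAI}.

\begin{thm}\label{three}
Granting \cite{OAI}, a $C^*$-algebra $A$ has the WEP if and only if $\|T\|_{dec}=\|T\|_{cb}$ for all $T:\ell_\infty^3\to A$.
\end{thm}

This criterion is unstable, and the phrase ``for infinitely many $n$'' in Theorem \ref{main}\,(ii) cannot be replaced by any fixed finite range:

\begin{thm}\label{unstable}
For any $n\ge1$ and $\vp>0$ there is a $C^*$-algebra $A$ without the WEP such that $\|T\|_{dec}\le(1+\vp)\|T\|_{cb}$ for all $T:\ell_\infty^n\to A$.
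\end{thm}

We obtain Theorem \ref{main} from a statement about arbitrary inclusions $A\subset B$ (Theorem \ref{rel}). Its proof has two parts. In \S\ref{s2} we use a construction from the theory of expanders to amplify a gap between the two norms. In \S\S\ref{s3}--\ref{s4} we show that if there is no gap to amplify, then there is a conditional expectation from $B^{**}$ onto $A^{**}$. The main difficulty in the second part is the type III case. Theorems \ref{three} and \ref{unstable} are proved in \S\ref{s6} and \S\ref{s7}.

\section{Decomposable maps and positive definite tensors}\label{s1}

For $x=(x_1,\dots,x_n)\in A^n$, let $T_x:\ell_\infty^n\to A$ be the map $e_j\mapsto x_j$. We set
$$\|x\|_\row=\Big\|\sum x_jx_j^*\Big\|^{1/2},\qquad \|x\|_\col=\Big\|\sum x_j^*x_j\Big\|^{1/2},$$
$$\delta_A(x)=\|T_x\|_{D(\ell_\infty^n,A)},\qquad h_A(x)=\Big\|\sum x_j\otimes\bar x_j\Big\|_{A\otimes_{\max}\bar A}.$$
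Following \cite{P19}, we say that an inclusion $A\subset B$ admits a \emph{generalized weak expectation} if there is a contractive c.p.\ projection $B^{**}\to A^{**}$. For $B=B(H)$ this is equivalent to the WEP for $A$. We use the following two known results.

\begin{thm}[\cite{Ha,P19}]\label{dec}
\begin{itemize}
\item[{\rm (i)}] For $x\in A^n$ we have
$$\delta_A(x)=\inf\{\|a\|_\row\|b\|_\col\mid x_j=a_jb_j,\ a,b\in A^n\}=\Big\|\sum U_{j-1}\otimes x_j\Big\|_{\max},$$
and $\|T_x\|_{cb}=\|\sum U_{j-1}\otimes x_j\|_{\min}=\delta_{B(H)}(x)$ if $A\subset B(H)$.
\item[{\rm (ii)}] The norm $\delta_{A^{**}}$ is the bidual of the norm $\delta_A$. For an $\ell_\infty$-direct sum of $C^*$-algebras, $\delta$ is the supremum of its values on the summands.
\item[{\rm (iii)}] $A\subset B$ admits a generalized weak expectation if and only if $\delta_A=\delta_B$ on $A^n$ for all $n$.
\end{itemize}
\end{thm}

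\begin{thm}[Haagerup; see {\cite[chap.~22--23]{P20}}, and \cite{P95} for the semifinite case]\label{interp}
For any $C^*$-algebra $A$, $h_A^{1/2}$ is the norm on $A^n$ obtained by complex interpolation, with parameter $1/2$, between $\|\cdot\|_\row$ and $\|\cdot\|_\col$. Moreover $h_{B(H)}(x)=\|\sum x_j\otimes\bar x_j\|_{\min}$.
\end{thm}

\begin{lem}\label{basic}
Let $A\subset B$ and $x\in A^n$.
\begin{itemize}
\item[{\rm (i)}] The norm $h_{A^{**}}^{1/2}$ is the bidual of the norm $h_A^{1/2}$.
\item[{\rm (ii)}] C.p.\ contractions do not increase $h$. In particular, $h$ is the same whether computed in an algebra or in a corner containing the tuple.
\item[{\rm (iii)}] $\delta_A(x)^2\le n\,h_A(x)$ and $h_A(x)\le\delta_A(x)\max_j\|x_j\|$.
\item[{\rm (iv)}] $\delta_A(x)\le\sqrt n\,\delta_B(x)$ and $h_A(x)\le\sqrt n\,h_B(x)$.
\end{itemize}
\end{lem}

\begin{proof}
The row and column norms have the properties in (i) and (ii). Complex interpolation between two equivalent norms commutes isometrically with duality, by Calder\'on's duality theorem and \cite{Be}. So (i) and (ii) follow from Theorem \ref{interp}.

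The factorizations $x_j=x_j\cdot1=1\cdot x_j$ in $A^{**}$ give $\delta_A(x)\le\sqrt n\min\{\|x\|_\row,\|x\|_\col\}$. Interpolation then yields the first part of (iii). For the second part, if $x_j=a_jb_j$, write $x_j\otimes\bar x_j=(a_j\otimes1)(1\otimes\bar x_j)(b_j\otimes1)$.

The first part of (iv) follows from $\|x\|_\row\le\delta_B(x)$. For the second, let $B\subset B(H)$ and let $p$ be a rank one projection on $H$. Since $\sum x_jpx_j^*$ has rank at most $n$,
$${\rm tr}\Big(p\sum x_j^*x_j\Big)\le\sqrt n\,\Big\|\sum x_jpx_j^*\Big\|_{HS}\le\sqrt n\,h_B(x).$$
Hence $\|x\|_\col^2\le\sqrt n\,h_B(x)$, and the same holds for $\|x\|_\row^2$ by taking adjoints. Finally, $h_A(x)\le\|x\|_\row\|x\|_\col$.
\end{proof}

\section{Amplification of a gap}\label{s2}

\begin{dfn}
Let $C\ge1$. An inclusion $A\subset B$ has property $\PC$ if
$$K^{-1}h_B(y)\ge\big(K^{-1}h_A(y)\big)^C$$
for every $K$ and every $K$-tuple $y$ of contractions in $A$.
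\end{dfn}

\begin{pro}\label{amp}
Assume that $A\subset B$ fails $\PC$ for every $C$, and let $\vp>0$. Then for all large $n$ there are contractions $x_1,\dots,x_n\in A$ with
$$h_A(x)\ge n^{1-\vp}\qquad\text{and}\qquad h_B(x)\le n^{1/2+\vp}.$$
\end{pro}

The upper bound is obtained from a simple form of the wide replacement product of Ben-Aroya and Ta-Shma \cite{BT,TS}. Its use for operator valued functions is due to Jeronimo, Mittal, Roy and Wigderson \cite{JMRW}. We add random shifts in order to keep a lower bound in $A$.

\begin{proof}
Fix an integer $s>\max\{2,1/\vp\}$. Choose contractions $y_1,\dots,y_K\in A$ such that the norms $\alpha$ and $\beta$ of $S=K^{-1}\sum y_j\otimes\bar y_j$, in $A\otimes_{\max}\bar A$ and in $B\otimes_{\max}\bar B$ respectively, satisfy $0<\beta<\alpha^s\le1$. Replacing $(y_j)$ by $(y_i^*y_j)$ replaces $S$ by $S^*S$, so we may assume that $S$ is self-adjoint.

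Let $p\ge1$. List the $K^p$ products of $p$ of the $y_j$'s as $(z_g)_{g\in G}$, where $G=\mathbb Z/K^p\mathbb Z$. The average of $f(g)=z_g\otimes\bar z_g$ over $G$ is $S^p$. Put
$$d=\lceil\beta^{-2p}\rceil,\qquad\lambda=\big(8d^{-1}\log(4|G|^s)\big)^{1/2}.$$
Then $\beta^p\le\lambda$ and $\alpha^p\ge d^{-1/(2s)}$. As $p\to\infty$ we have $\lambda=d^{-1/2+o(1)}$, so we can fix $p$ with
\begin{equation}\label{lam}
\lambda<1\qquad\text{and}\qquad2\lambda^{1-1/s}\le d^{-1/2+1/s}.
\end{equation}

If $g_1,\dots,g_d$ are independent and uniform in $G^s$, and $\chi$ is a nontrivial character of $G^s$, then by Hoeffding's inequality the probability that $|d^{-1}\sum\chi(g_i)|>\lambda$ is at most $4e^{-d\lambda^2/8}=|G|^{-s}$. We can therefore fix $g_1,\dots,g_d$ such that $|d^{-1}\sum\chi(g_i)|\le\lambda$ for all nontrivial $\chi$.

For $v\in G^s$, let $v(k)$ be the coordinate of index $k$ modulo $s$. Fix $t\ge2$ and $r\in G^t$. To each $v_1\in G^s$ and $i_1,\dots,i_{t-1}\in\{1,\dots,d\}$ we associate the walk $v_{k+1}=v_k+g_{i_k}$ and the contraction
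$$z_{\ell_t}\cdots z_{\ell_1},\qquad\text{where }\ell_k=v_k(k)+r_k.$$
This defines a family $x^r$ of $n_t=|G|^sd^{t-1}$ contractions in $A$. Let $S_r$ be the average of $w\otimes\bar w$ over the members $w$ of $x^r$. The average of $S_r$ over $r\in G^t$ is $S^{pt}$. Hence there is an $r$, which we now fix, such that
\begin{equation}\label{low}
h_A(x^r)\ge n_t\,\alpha^{pt}\ge n_t\,d^{-t/(2s)}.
\end{equation}

Represent $B\otimes_{\max}\bar B$ faithfully on $\cl H$. On $L_2(G^s;\cl H)$, let $P$ be the projection onto the constants, and define the contractions
$$(D_kF)(v)=f(v(k)+r_k)F(v),\qquad(QF)(v)=d^{-1}\sum\nolimits_iF(v-g_i).$$
By Fourier expansion, $R=Q-P$ has norm at most $\lambda$. Also $PD_tQ\cdots QD_1P=S_rP$.

When the increments of the walk are fixed, any $l\le s$ consecutive labels $\ell_k$ are independent and uniform, since they are translates of distinct coordinates of $v_1$. Therefore
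$$PD_{k+l}Q\cdots QD_{k+1}P=S^{pl}P\qquad(1\le l\le s).$$
Consider the block $Y=PD_{k+l}R\cdots RD_{k+1}P$ of length $l$.
\begin{itemize}
\item If $l=1$, then $\|Y\|=\beta^p\le\lambda$.
\item If $2\le l\le s$, substitute $R=Q-P$. Each resulting term is $\pm S^{pl}P$, and the signs add up to $0$. So $Y=0$.
\item If $l>s$, then $\|Y\|\le\lambda^{l-1}$.
\end{itemize}
In each case $\|Y\|\le\lambda^{l(1-1/s)}$. Substituting $Q=P+R$, we write $S_rP$ as a sum of $2^{t-1}$ products of blocks whose lengths add up to $t$. By \eqref{lam},
\begin{equation}\label{up}
h_B(x^r)\le n_t\,2^t\lambda^{t(1-1/s)}\le n_t\,d^{-t(1/2-1/s)}.
\end{equation}

Given a large $n$, choose $t$ with $n_t\le n<n_{t+1}$ and complete $x^r$ with zeros. The ratios between $n$, $n_t$ and $d^t$ are bounded independently of $n$. Since $1/s<\vp$, the result follows from \eqref{low} and \eqref{up}.
\end{proof}

\section{The bottom of the spectrum}\label{s3}

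Let $B$ be a unital $C^*$-algebra. By a \emph{$B$-bimodule} we mean a Hilbert space with a unital representation of $B\otimes_{\max}\bar B$, written $(a\otimes\bar b)\xi=a\xi b^*$. No normality is assumed. For $x\in B^K$ and $W=W^*\in B$, put
$$\Theta(x,W)=W\otimes1+1\otimes\overline W-2\sum\big(x_j\otimes\bar x_j+x_j^*\otimes\overline{x_j^*}\big).$$
Let $\nu_B(x,W)$ be the minimum of its spectrum in $B\otimes_{\max}\bar B$. As $s\downarrow0$,
\begin{equation}\label{hnu}
h_B\big(1-sW,\sqrt{2s}\,x,\sqrt{2s}\,x^*\big)=\|1-s\Theta(x,W)+s^2W\otimes\overline W\|=1-s\,\nu_B(x,W)+O(s^2).
\end{equation}
Given weights $\mu_1,\dots,\mu_K>0$, let $W_\mu=\sum(\mu_jx_j^*x_j+\mu_j^{-1}x_jx_j^*)$. Expanding the squares shows that, in any bimodule,
\begin{equation}\label{energy}
\langle\Theta(x,W_\mu)\xi,\xi\rangle=\sum\|\mu_j^{1/2}x_j\xi-\mu_j^{-1/2}\xi x_j\|^2+\sum\|\mu_j^{1/2}\xi x_j^*-\mu_j^{-1/2}x_j^*\xi\|^2.
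\end{equation}

\begin{lem}\label{bottom}
Let $M\subset\cl M$ be a unital inclusion of von Neumann algebras with property $\PC$. Let $x\in M^K$ and $W\in M$ with $W\ge W_\mu$. If all the $\mu_j$ equal $1$, or if $M$ is properly infinite, then
$$\nu_{\cl M}(x,W)\le C\,\nu_M(x,W).$$
\end{lem}

\begin{proof}
Suppose first that all the $\mu_j$ equal $1$. Let $a_1,\dots,a_{2K}$ be the elements $\sqrt2\,{\rm Re}\,x_j$ and $\sqrt2\,{\rm Im}\,x_j$. Then $\sum a_k^2=W_\mu$. With $V=W-W_\mu\ge0$ we have
$$\Theta(x,W)=\sum(a_k\otimes1-1\otimes\bar a_k)^2+V\otimes1+1\otimes\overline V.$$
Consider the $4K$ contractions $y_{k,\pm}=\exp(\pm2i\sqrt{Ks}\,a_k)\exp(-sV)$. The average of $y_{k,\pm}\otimes\bar y_{k,\pm}$ is $1-s\Theta(x,W)+O(s^2)$. Thus $\PC$ gives
$$1-s\,\nu_{\cl M}(x,W)+O(s^2)\ge\big(1-s\,\nu_M(x,W)+O(s^2)\big)^C,$$
and we let $s\downarrow0$.

Now suppose that $M$ is properly infinite. For each $d$, the inclusion $M_d(M)\subset M_d(\cl M)$ is isomorphic to $M\subset\cl M$, so it has $\PC$. We remove the weights by means of the matrices introduced by Regev and Vidick \cite{RV} in their proof of the operator space Grothendieck inequality. For $1\le a,b\le d$, put
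$$\Lambda_j(a,b)=\mu_j^{-1}\,\big|[a-1,a)\cap[\mu_j^2(b-1),\mu_j^2b)\big|,$$
where $|\cdot|$ is Lebesgue measure. Then
\begin{equation}\label{sums}
\sum\nolimits_b\Lambda_j(a,b)\le\mu_j^{-1},\qquad\sum\nolimits_a\Lambda_j(a,b)\le\mu_j.
\end{equation}
Let $X$ be the tuple in $M_d(M)$ formed by the elements $\Lambda_j(a,b)^{1/2}x_j\otimes e_{ab}$. By \eqref{sums}, the sum of $Y^*Y+YY^*$ over the members $Y$ of $X$ is at most $W\otimes1$. So the first case gives
\begin{equation}\label{mid}
\nu_{M_d(\cl M)}(X,W\otimes1)\le C\,\nu_{M_d(M)}(X,W\otimes1).
\end{equation}

To bound the left side from below, consider the analytic family of linear maps taking $(y,u,u')\in\cl M\times\cl M^K\times\cl M^K$ to the tuple
$$\Big(y\otimes1,\ \big(\mu_j^{1/2-z}\Lambda_j(a,b)^{1/2}u_j\otimes e_{ab}\big)_{j,a,b},\ \big(\mu_j^{z-1/2}\Lambda_j(a,b)^{1/2}u'_j\otimes e_{ba}\big)_{j,a,b}\Big).$$
By \eqref{sums}, these maps contract the row norm when ${\rm Re}\,z=0$ and the column norm when ${\rm Re}\,z=1$. By Stein's interpolation principle and Theorem \ref{interp}, the map at $z=1/2$ does not increase $h$. Applying it to $(1-sW,\sqrt{2s}\,x,\sqrt{2s}\,x^*)$ and using \eqref{hnu}, we get
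$$\nu_{\cl M}(x,W)\le\nu_{M_d(\cl M)}(X,W\otimes1).$$

For the right side of \eqref{mid}, let $\sigma_d=\sum_1^d1/a$. Let $Z$ be the diagonal matrix with entries $(a\sigma_d)^{-1/2}$, which has Hilbert--Schmidt norm $1$. If $\xi$ is a unit vector in an $M$-bimodule, then $\xi\otimes Z$ is a unit vector in an $M_d(M)$-bimodule. The value of $\Theta(X,W\otimes1)$ in the corresponding state is
$$\langle W\xi+\xi W,\xi\rangle-4\sum\nolimits_j\rho_j(d)\,{\rm Re}\langle x_j\xi x_j^*,\xi\rangle,$$
where
$$\rho_j(d)=\frac1{\sigma_d}\sum_{a,b}\frac{\Lambda_j(a,b)}{\sqrt{ab}}=\frac1{\mu_j\sigma_d}\int_0^{d\min\{1,\mu_j^2\}}\frac{du}{\sqrt{\lceil u\rceil\,\lceil u/\mu_j^2\rceil}}.$$
The integrand is asymptotic to $\mu_j/u$, so $\rho_j(d)\to1$ as $d\to\infty$. Hence the above value tends to $\langle\Theta(x,W)\xi,\xi\rangle$. This shows that $\limsup_d\nu_{M_d(M)}(X,W\otimes1)\le\nu_M(x,W)$, and the lemma follows from \eqref{mid}.
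\end{proof}

\section{Construction of a conditional expectation}\label{s4}

Let $M\subset\cl M$ be a unital inclusion of von Neumann algebras. We call a projection $p\in M$ \emph{good} if there is a unital c.p.\ projection $P_p:p\cl Mp\to pMp$.

\begin{rem}\label{glue}
Suppose that $z_i$ are good, mutually orthogonal and central in $pMp$. Then $\sum z_i$ is good: use $b\mapsto\sum P_{z_i}(z_ibz_i)$. Suppose next that a net of good projections $p$ increases to $1$. Then $1$ is good: take a point-weak* cluster point of the maps $b\mapsto P_p(pbp)$.
\end{rem}

The next lemma is the main step. The link between bimodules and conditional expectations used at the end of its proof is in the spirit of \cite{BMO}.

\begin{lem}\label{core}
Assume that $M\subset\cl M$ has $\PC$ and that $M$ has a faithful normal state $\varphi$. If $\varphi$ is a trace, or if $M$ is properly infinite, then some nonzero central projection of $M$ is good.
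\end{lem}

\begin{proof}
Let $\xi_0\in L_2(M)$ be the GNS vector of $\varphi$, with modular objects $J$ and $\Delta$. We view $L_2(M)$ as an $M$-bimodule with $\xi m=Jm^*J\xi$. Thus $\xi_0m=\Delta^{1/2}m\xi_0$.

Let $M_c$ be the set of $a\in M$ such that $a\xi_0$ has compact spectral support for $\log\Delta$. We recall two standard facts about elements with compact Arveson spectrum (see \cite{Tak}). First, $M_c$ is a weak*-dense $*$-subalgebra of $M$. Second, for $a\in M_c$ and $g\in C^\infty(\mathbb R)$, there is a unique $a_g\in M$ with $a_g\xi_0=g(\log\Delta)a\xi_0$. In particular there is $a'\in M$ with $a'\xi_0=\xi_0a$.

\medskip\noindent\emph{Step 1.} Let $x$ and $\mu$ be as in Lemma \ref{bottom}, and let $\cl E(\xi)$ denote the quantity \eqref{energy}. We claim that there is a unit vector $\xi$ in an $\cl M$-bimodule such that
\begin{equation}\label{dom}
\cl E(\xi)\le C\cl E(\xi_0)\qquad\text{and}\qquad\|m\xi\|^2\le2C\|m\xi_0\|^2\quad(m\in M).
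\end{equation}
For $V\in M_+$, apply Lemma \ref{bottom} to $W=W_\mu+V$, and estimate $\nu_M$ using $\xi_0$. We obtain a state $f$ on $\cl M\otimes_{\max}\overline{\cl M}$ with
$$f(\Theta(x,W_\mu))+f(V\otimes1+1\otimes\overline V)\le C\cl E(\xi_0)+2C\varphi(V).$$
Both sides are affine in $f$ and in $V$, and the state space is weak*-compact and convex. By the minimax theorem, one $f$ works for all $V\in M_+$. Taking $V=0$ gives $f(\Theta(x,W_\mu))\le C\cl E(\xi_0)$. Replacing $V$ by large multiples of $V$ gives $f(V\otimes1)\le2C\varphi(V)$. So the GNS vector of $f$ satisfies \eqref{dom}.

\medskip\noindent\emph{Step 2.} Let $F\subset M_c$ be finite, with all the spectral supports contained in $[-R,R]$. Choose a smooth $g\ge0$, supported in $[-1,1]$, with $\sum_{k\in\mathbb Z}g(u-k)=1$. For an integer $T\ge1$ and $|k|\le RT+1$, put
$$g_k(u)=g(Tu-k),\qquad a_k=a_{g_k}\quad(a\in F),\qquad\mu_k=e^{k/(2T)}.$$
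Then $a=\sum_ka_k$. In what follows, the implied constants do not depend on $T$.

We apply Step 1 to the tuple $(a_k)_{a\in F,k}$ with the weights $\mu_k$. If $\varphi$ is a trace, then $a_k=0$ for $k\ne0$. We discard these terms, and the only remaining weight is $\mu_0=1$. So Lemma \ref{bottom} applies in both cases.

On the support of $g_k$ we have $|e^{u/2}-\mu_k|=O(1/T)$, and $\sum g_k^2\le1$. At $\xi_0$, the two sums in \eqref{energy} are equal, as one sees by applying $J$. Hence
$$\cl E(\xi_0)=2\sum_{a,k}\mu_k^{-1}\|(\mu_k-\Delta^{1/2})g_k(\log\Delta)a\xi_0\|^2=O(T^{-2}).$$
Let $\xi$ satisfy \eqref{dom}. There are $O(T)$ values of $k$, so by Cauchy--Schwarz, for $a\in F$,
$$\Big\|\sum\nolimits_k\mu_ka_k\xi-\xi a\Big\|\le\sum\nolimits_k\mu_k^{1/2}\|\mu_k^{1/2}a_k\xi-\mu_k^{-1/2}\xi a_k\|=O(T^{1/2})\,\cl E(\xi)^{1/2}=O(T^{-1/2}).$$
Also $\|(\sum_k\mu_ka_k-a')\xi_0\|=O(1/T)$. By \eqref{dom}, the same estimate holds with $\xi$ in place of $\xi_0$. Therefore $\|a'\xi-\xi a\|=O(T^{-1/2})$ for all $a\in F$.

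We now let $F$ and $T$ grow and use the weak*-compactness of the state space again. We obtain a unit vector $\xi$ in an $\cl M$-bimodule $\cl K$ such that
$$\|m\xi\|^2\le2C\|m\xi_0\|^2\quad(m\in M),\qquad a'\xi=\xi a\quad(a\in M_c).$$

\medskip\noindent\emph{Step 3.} The formula $w(m\xi_0)=m\xi$ defines a bounded operator $w:L_2(M)\to\cl K$ that intertwines the left actions of $M$. It also intertwines the right actions of $M_c$, because
$$w(m\xi_0a)=w(ma'\xi_0)=ma'\xi=m\xi a.$$
Since $M_c$ is self-adjoint, $w^*$ intertwines them as well. So for $b\in\cl M$, the operator $\Phi(b)=w^*bw$ commutes with $JM_cJ$ and therefore belongs to $M$.

The map $\Phi:\cl M\to M$ is c.p.\ and $M$-bimodular. Hence $\Phi(1)$ is central, and $\varphi(\Phi(1))=\|\xi\|^2=1$. The spectral projection $z=1_{[1/2,\infty)}(\Phi(1))$ is thus nonzero. The map $b\mapsto(z\Phi(1))^{-1}\Phi(b)$ on $z\cl Mz$ shows that $z$ is good.
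\end{proof}

\begin{pro}\label{crit}
If $A\subset B$ has $\PC$ for some $C$, then it admits a generalized weak expectation.
\end{pro}

\begin{proof}
We first check that $A^{**}\subset B^{**}$ has $\PC$. Let $y\ne0$ be a $K$-tuple of contractions in $A^{**}$, and let $\kappa=h_{B^{**}}(y)$. Equip $A^K$ with the norm
$$x\mapsto\max\{\max\nolimits_j\|x_j\|,\ (h_B(x)/\kappa)^{1/2}\}.$$
By Lemma \ref{basic}\,(i), the bidual norm is given by the same formula. By Goldstine's theorem, $y$ is a weak* limit of tuples $y^\iota$ of contractions in $A$ with $h_B(y^\iota)\le\kappa$. Since bidual norms are weak* lower semicontinuous,
$$K^{-1}h_{A^{**}}(y)\le\liminf K^{-1}h_A(y^\iota)\le(\kappa/K)^{1/C},$$
as required.

Let $M=A^{**}$, and let $\cl M$ be the corner of $B^{**}$ defined by the unit of $M$. We must show that $1$ is good. By Lemma \ref{basic}\,(ii), all the inclusions $pMp\subset p\cl Mp$ with $p\in M$ have $\PC$.

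Suppose that $pMp$ is $\sigma$-finite and is either finite or of type III. Take a maximal orthogonal family of nonzero good projections that are central in $pMp$. Their sum is $p$, since otherwise Lemma \ref{core} would apply to the remaining corner. So $p$ is good by Remark \ref{glue}.

Finally, consider the projections $p_1+p_2$, where $p_1$ is finite and $\sigma$-finite, and $p_2$ is $\sigma$-finite and lies in the type III summand of $M$. They are good, and they form a net increasing to $1$. Remark \ref{glue} completes the proof.
\end{proof}

\section{A quantitative characterization of generalized weak expectations and the WEP}\label{s5}

\begin{thm}\label{rel}
Let $A\subset B$ be an inclusion of $C^*$-algebras that admits no generalized weak expectation, and let $\vp>0$. Then for all large $n$ there are contractions $x_1,\dots,x_n\in A$ such that
$$\delta_A(x)\ge h_A(x)\ge n^{1-\vp},\qquad h_B(x)\le n^{1/2+\vp},\qquad\delta_B(x)\le n^{3/4+\vp}.$$
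\end{thm}

\begin{proof}
By Proposition \ref{crit}, $\PC$ fails for every $C$. Proposition \ref{amp} gives the estimates for $h$, and Lemma \ref{basic}\,(iii) gives those for $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $A\subset B=B(H)$. Then $\delta_B(x)=\|T_x\|_{cb}$ and $h_B(x)=\|\sum x_j\otimes\bar x_j\|_{\min}$. If $A$ has the WEP, then (ii) and (iii) hold with $\alpha=0$, by Theorem \ref{dec} and Lemma \ref{basic}\,(i),\,(ii). If it does not, Theorem \ref{rel} provides, for any $\vp>0$ and all large $n$, a tuple with $\delta_A(x)\ge n^{1/4-2\vp}\delta_B(x)$ and $h_A(x)\ge n^{1/2-2\vp}h_B(x)$. So (ii) and (iii) both fail.
\end{proof}

\begin{rem}
By \cite{MIP}, $\mathscr C$ does not have the WEP. Theorem \ref{main} therefore quantifies the failure of Kirchberg's conjecture: on $E_n\otimes\mathscr C$, the ratio of the max norm to the min norm reaches $n^{1/4-o(1)}$.
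\end{rem}

\section{The case $n=3$}\label{s6}

The result announced in \cite{OAI} says that every von Neumann algebra with separable predual is generated by two self-adjoint elements, or equivalently by two unitaries. Its relevance to the case $n=3$ was pointed out in \cite{P19}, and it is used in \cite{Ok} to give a second proof for von Neumann algebras. Theorem \ref{three} is the case $B=B(H)$ of the following statement.

\begin{thm}
Granting \cite{OAI}, an inclusion $A\subset B$ admits a generalized weak expectation if and only if $\delta_A=\delta_B$ on $A^3$.
\end{thm}

\begin{proof}
Only sufficiency needs a proof. By Theorem \ref{dec}, the equality passes to $A^{**}\subset B^{**}$ and to corners. By Remark \ref{glue}, it is enough to treat a unital inclusion $M\subset\cl M$ in which $M\subset B(H)$ has a cyclic and separating vector.

Let $v_1,v_2$ be unitaries in $M'$, and let $v_0=1$. We follow the argument of \cite{P19}. By assumption, the map $U_j\otimes m\mapsto v_jm$ is contractive on $E_3\otimes M$ for the norm of $\mathscr C\otimes_{\max}\cl M$. It is $M$-bimodular and $M$ has a cyclic vector, so it is completely contractive by Smith's theorem \cite{Sm}. It therefore extends to a unital c.p.\ map $\Psi:\mathscr C\otimes_{\max}\cl M\to B(H)$. The elements $U_1\otimes1$ and $U_2\otimes1$ lie in the multiplicative domain of $\Psi$. Hence $b\mapsto\Psi(1\otimes b)$ is a unital c.p.\ map from $\cl M$ to $\{v_1,v_2\}'$ that fixes $M$.

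Now let $F\subset M'$ be finite. Since $M'$ is $\sigma$-finite, the von Neumann algebra generated by $F$ has separable predual, and so it is generated by two unitaries. We thus obtain a unital c.p.\ map $P_F:\cl M\to F'$ that fixes $M$. Any point-weak* cluster point of the net $(P_F)$ is a projection onto $M''=M$.
\end{proof}

\section{Instability for a fixed $n$}\label{s7}

We need three further groups of known facts.

First, by a theorem of Kirchberg \cite{K2} (see also \cite{P20}), if $M\subset B(H)$ is a von Neumann algebra, the max norm on $\mathscr C\otimes M$ can be computed using representations that are normal on $M$. These are subrepresentations of multiples of the identity representation. With Theorem \ref{dec}\,(i) and the Russo--Dye theorem, this gives
\begin{equation}\label{nor}
\delta_M(x)=\sup\Big\{\Big\|\sum(x_j\otimes1)w_j\Big\|\ \Big|\ k\ge1,\ w_j\in M'\otimes M_k\text{ unitary}\Big\}.
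\end{equation}
If $M$ is in standard form, then $k=1$ suffices. Indeed, any vector in $H\otimes\mathbb C^k$ is then the image of a vector of $H$ of the same norm under a partial isometry that intertwines the actions of $M$.

Second, a $C^*$-algebra is QWEP if it is a quotient of one with the WEP. Among von Neumann algebras, this property passes to ranges of conditional expectations, opposite algebras, commutants and $\ell_\infty$-direct sums \cite{K1,Oz}.

Third, let $Y=(Y_1,\dots,Y_K)$ be Haar distributed in $U(N)^K$. Let $\|\cdot\|_2$ be the norm defined by the normalized trace $\tau_N$, and let $d(Y,Y')=(\sum\|Y_j-Y'_j\|_2^2)^{1/2}$. There are universal constants $c,c_0>0$ with the following properties, where $K$ is fixed and $N\to\infty$.
\begin{itemize}
\item[(a)] For $e\ne g\in\F_K$, $\tau_N(g(Y))\to0$ in probability \cite{VDN}.
\item[(b)] With probability tending to $1$, $\|\sum Y_j\xi Y_j^*\|_2\le c\sqrt K\|\xi\|_2$ for all $\xi\in M_N$ of trace zero (Hastings \cite{Has}; see \cite[\S1]{PQ}).
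\item[(c)] If $F$ is $1$-Lipschitz for $d$, then $\mathbb P(F\ge\mathbb EF+t)\le e^{-c_0N^2t^2}$ for all $t>0$ \cite{MM}.
\item[(d)] For fixed $k$ and nonrandom contractions $w_j^{(N)}\in M_{kN}$, we have $\|\sum Y_j\otimes w_j^{(N)}\|\le c\sqrt K$ with probability tending to $1$.
\end{itemize}
For (d), the bound on the expectation is the Gaussian estimate of Haagerup and Thorbj\o rnsen \cite{HT} (see \cite{PS}), transferred to unitaries by polar decomposition. One then applies (c), the Lipschitz constant being at most $\sqrt{KN}$.

The combination of nets with the spectral gap (b) in the next proof is inspired by \cite{PQ}.

\begin{proof}[Proof of Theorem \ref{unstable}]
Put
$$\eta=\vp/n,\qquad L=2n\log(1+2/\eta)+1,\qquad r=(L/c_0)^{1/2}+1,$$
and fix an integer $K\ge16(r+3c)^2$. Let $M$ be the von Neumann algebra of $\F_K$, with generators $u=(u_1,\dots,u_K)$. Note that $\delta_M(u)\ge h_M(u)=K$. We first embed $M$ in a QWEP von Neumann algebra $\cl M$ such that
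\begin{equation}\label{goal}
\delta_M\le(1+\vp)\delta_{\cl M}\ \text{ on }M^n,\qquad\text{but}\qquad\delta_{\cl M}(u)<K.
\end{equation}

Let $\cl V$ be the set of tuples $v=(e^{ib_1},\dots,e^{ib_n})$ with $b_1,\dots,b_n$ self-adjoint in $\mathbb C[\F_K]$. For $v\in\cl V$ and $Y\in U(N)^K$, the unitary matrices $v_i(Y)$ are defined by substitution. Let $\rho$ denote right multiplication. By \eqref{nor} and Kaplansky's density theorem,
\begin{equation}\label{supv}
\delta_M(x)=\sup_{v\in\cl V}\Big\|\sum x_i\rho(v_i)\Big\|_{B(L_2(M))}\qquad(x\in M^n).
\end{equation}
Fix $v\in\cl V$ for the next three steps.

\medskip\noindent\emph{Step 1: choice of matrices.} By (a), (b) and a diagonal argument, there are sets $\Gamma_N\subset U(N)^K$, of measure tending to $1$, on which the inequality in (b) holds and on which $\tau_N(g(Y))\to0$ uniformly for each $g\ne e$. In the operator norm, $U(N)$ has an $\eta$-net with at most $(1+2/\eta)^{2N^2}$ elements. So for large $N$ there is $V^{(N)}\in U(N)^n$ such that the set
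$$\Omega_N=\{Y\in\Gamma_N\mid\|v_i(Y)-V_i^{(N)}\|\le\eta\text{ for all }i\}$$
has measure at least $e^{-LN^2}$. Applying (c) to $-d(\cdot,\Omega_N)$ gives $\mathbb E\,d(\cdot,\Omega_N)\le r-1$. Applying (c) to $d(\cdot,\Omega_N)$ then shows that $d(\cdot,\Omega_N)<r$ with probability tending to $1$.

Let $\pi_N$ be the representation of $C^*(\F_n)$ on $L_2(\tau_N)$ taking the generators to the $\rho(V_i^{(N)})$. For each $k$, fix a countable dense set of $K$-tuples $(p_j)$ of contractions in $C^*(\F_n)\otimes M_k$. By (d) and a diagonal argument, we can choose $Z^{(N)}\in U(N)^K$ and $Y^{(N)}\in\Omega_N$, for large $N$, with $d(Y^{(N)},Z^{(N)})<r$ and such that, for each of these tuples,
\begin{equation}\label{zn}
\limsup_N\Big\|\sum(Z_j^{(N)}\otimes1)(\pi_N\otimes Id)(p_j)\Big\|\le c\sqrt K.
\end{equation}

\medskip\noindent\emph{Step 2: the algebra $\cl M_v$.} Let $(\cl N,\tau)$ be a tracial ultraproduct of the algebras $M_N$, and let $Y_j,Z_j,V_i\in\cl N$ be the unitaries defined by these sequences. The assignment $u_j\mapsto Y_j$ extends to a trace preserving embedding $\theta_v:M\to\cl N$, and $\|\theta_v(v_i)-V_i\|\le\eta$. Put
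$$\cl M_v=\{\rho(V_1),\dots,\rho(V_n)\}'\subset B(L_2(\cl N)).$$
This algebra contains $\cl N$, and it is QWEP by the permanence properties recalled above. Since $L_2(M)$ is a sub-bimodule of $L_2(\cl N)$, \eqref{nor} gives, for $x\in M^n$,
\begin{equation}\label{onev}
\Big\|\sum x_i\rho(v_i)\Big\|\le\Big\|\sum\theta_v(x_i)\rho(V_i)\Big\|+n\eta\max_i\|x_i\|\le(1+\vp)\,\delta_{\cl M_v}(\theta_v(x)).
\end{equation}
Moreover, $L_2(\cl N)$ is an invariant subspace of the Hilbert space ultraproduct of the $L_2(\tau_N)$. So \eqref{zn} and Kaplansky's theorem give
\begin{equation}\label{z}
\Big\|\sum(Z_j\otimes1)w_j\Big\|\le c\sqrt K\qquad\text{for all contractions }w_j\in\cl M_v'\otimes M_k.
\end{equation}

\medskip\noindent\emph{Step 3: a uniform gap.} We claim that $\delta_{\cl M_v}(Y)\le(1-\sigma)K$ with $\sigma=10^{-3}$. Otherwise, by \eqref{nor}, there are unitaries $w_j\in\cl M_v'\otimes M_k$ and unit vectors $\xi,\zeta$ with
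$$K^{-1}\sum{\rm Re}\langle Y_jw_j\xi,\zeta\rangle\ge1-\sigma.$$
Here we write $Y_j$ for $Y_j\otimes1$. Then $K^{-1}\sum\|Y_jw_j\xi-\zeta\|^2\le2\sigma$.

Let $a,b\in L_2(\cl N)_+$ be the unit vectors defining the same states on $\cl N$ as $\xi$ and $\zeta$. The state defined by $Y_jw_j\xi$ corresponds to $Y_jaY_j^*$. By the Powers--St\o rmer inequality,
$$\|Y_jaY_j^*-b\|_2^2\le2\|Y_jw_j\xi-\zeta\|.$$
We average over $j$ and use (b), which passes to $L_2(\cl N)$. This yields
$$\|b-\tau(a)1\|_2\le(8\sigma)^{1/4}+cK^{-1/2}.$$
Since $0\le\tau(a)\le1$, we also have
$$|\langle(Y_j-Z_j)w_j\xi,\zeta\rangle|\le\|(Y_j-Z_j)^*b\|_2\le\|Y_j-Z_j\|_2+2\|b-\tau(a)1\|_2.$$
Together with \eqref{z} and $\sum\|Y_j-Z_j\|_2^2\le r^2$, these estimates give
$$1-\sigma\le(r+3c)K^{-1/2}+2(8\sigma)^{1/4}<0.25+0.6.$$
This contradiction proves the claim.

\medskip\noindent\emph{Step 4: conclusion.} Let $\cl M$ be the $\ell_\infty$-direct sum of the algebras $\cl M_v$ for $v\in\cl V$, and embed $M$ by means of $(\theta_v)_v$. Then $\cl M$ is QWEP, and \eqref{goal} follows from \eqref{supv}, \eqref{onev}, Step 3 and Theorem \ref{dec}\,(ii).

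Choose a $C^*$-algebra $B$ with the WEP and a surjective $*$-homomorphism $q:B\to\cl M$. Let $I=\ker q$ and $A=q^{-1}(M)$. Then
$$A^{**}=I^{**}\oplus M^{**}\subset I^{**}\oplus\cl M^{**}=B^{**}.$$
By Theorem \ref{dec} and \eqref{goal}, every $x\in A^n$ satisfies
$$\delta_A(x)\le(1+\vp)\,\delta_B(x)=(1+\vp)\|T_x\|_{cb}.$$

It remains to see that $A$ fails the WEP. By \eqref{goal}, we can write $u_j=a_jb_j$ in $\cl M$ with $\|a\|_\row\|b\|_\col<K$. Lift the row $a$ and the column $b$ to $\tilde a$ and $\tilde b$ over $B$, keeping this strict inequality. The elements $x_j=\tilde a_j\tilde b_j$ ($1\le j\le K$) belong to $A$, and
$$\|T_x\|_{cb}\le\delta_B(x)<K\le\delta_M(u)\le\delta_A(x).$$
By Theorem \ref{dec}, $A$ does not have the WEP.
\end{proof}

\end{document}
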